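\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\KL}{\operatorname{KL}}

\title[Limits of Garsia--Haiman characters]
{Limits of Garsia--Haiman characters and the boundary of the Hall--Littlewood graph for $t>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limits of the normalized bigraded characters of Garsia--Haiman modules when both grading parameters are less than $1$, and deduce the Martin boundary of the Hall--Littlewood graph for every $t>1$. The proof rests on an exact combinatorial rule for the lowest degrees of the modified $q,t$-Kostka polynomials.
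\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Vershik--Kerov theorem and Macdonald characters}
In this section we recall how the characters of large symmetric groups behave and state our main theorem. Let $\N=\{0,1,2,\ldots\}$. We identify a partition $\la$ with its set of boxes $\{(i,j)\in\N^2: i<\la_{j+1}\}$, and write $\la'$ for its conjugate. For $|\mu|=n$ let $S^\mu$ be the irreducible $S_n$-module, $\chi^\mu$ its character and $f^\mu$ its dimension.

A sequence of partitions $\la$ with $n=|\la|\to\infty$ is a {\it Vershik--Kerov sequence} if all the {\it frequencies}
\begin{align*}
a_r=\lim \la_r/n,\qquad b_c=\lim \la'_c/n \qquad (r,c\geq 1)
\end{align*}
exist. A.M.~Vershik and S.V.~Kerov \cite{VK} showed that the extreme characters of the infinite symmetric group $S_\infty$, classified by E.~Thoma \cite{Th}, arise from such sequences.

\begin{proposition}[Vershik--Kerov theorem]
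\label{VK}
Let $\sigma\in S_\infty$ have $\rho_k$ cycles of length $k$ for $k\geq2$. Along a Vershik--Kerov sequence
\begin{align*}
\frac{\chi^\la(\sigma)}{f^\la}\longrightarrow\prod_{k\geq2}\Big(\sum_r a_r^k+(-1)^{k-1}\sum_c b_c^k\Big)^{\rho_k}.
\end{align*}
\end{proposition}

Macdonald theory deforms the left hand side by two parameters. We call them $u,v$, and keep the letter $t$ for the Hall--Littlewood parameter. Expand the modified Macdonald function in Schur functions, $\tH_\la(u,v)=\sum_\mu\tK_{\mu\la}(u,v)s_\mu$, and set
\begin{align}
\label{character}
Z_\la:=\sum_{\mu}\tK_{\mu\la}(u,v)f^\mu,\qquad X_\la:=\frac1{Z_\la}\sum_\mu\tK_{\mu\la}(u,v)\chi^\mu .
\end{align}
By a theorem of M.~Haiman \cite{Ha}, $Z_\la$ is the Hilbert series of the Garsia--Haiman module and $X_\la$ is its normalized bigraded character. Macdonald's original parameters are $(q,t)=(u,1/v)$. The asymptotic theory of Macdonald functions has been concerned with the square $|q|,|t|<1$ and its limiting cases, where the boundary is parametrized as in Thoma's theorem \cite{Ker}, \cite{Mat}. We treat the range $0\leq q<1<t$, that is,
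\begin{align}
\label{range}
0\leq u<1,\qquad 0<v<1 .
\end{align}
Here the limit is obtained from the frequencies by solving a variational problem.

Put $w_{ij}:=u^iv^j$, where $0^0=1$. For $c,r\in\N$ let
\begin{align*}
Q(c,r):=\{(i,j)\in\N^2: i\geq c,\ j\geq r\},\qquad \Gamma(c,r):=1-(a_1+\cdots+a_r)-(b_1+\cdots+b_c).
\end{align*}
Call a probability measure $m$ on $\N^2$ {\it admissible} if $m(Q(c,r))\leq\Gamma(c,r)$ for all $c,r$. Define
\begin{align*}
F(m):=\sum_{i,j}m_{ij}\log\frac{w_{ij}}{m_{ij}}\in[-\infty,\infty).
\end{align*}

\begin{theorem}
\label{main}
Assume \eqref{range} and fix a Vershik--Kerov sequence. Then $F$ has a unique maximizer $m^*$ among the admissible measures. For every $\sigma\in S_\infty$
\begin{align*}
X_\la(\sigma)\longrightarrow\prod_{k\geq2}\Big(\sum_{i,j}(m^*_{ij})^k\Big)^{\rho_k},\qquad\text{and}\qquad \frac1n\log Z_\la\longrightarrow F(m^*).
\end{align*}
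\end{theorem}

Thus the limit is always an extreme character of $S_\infty$, but it forgets much of the shape of $\la$. For example, $m^*_{ij}=(1-u)(1-v)u^iv^j$ for all frequencies that satisfy $\Gamma(c,r)\geq u^cv^r$ for every $c,r$.

\begin{remark}
Let $\nn(\la):=\sum_r(r-1)\la_r$. The symmetry
\begin{align}
\label{symmetry}
\tK_{\mu\la}(u,v)=u^{\nn(\la')}v^{\nn(\la)}\tK_{\mu'\la}(1/u,1/v)
\end{align}
shows that inverting both parameters multiplies $X_\la$ by the sign character. So Theorem \ref{main} also gives the limit for $u,v>1$.
\end{remark}

\subsection{Boundary of the Hall--Littlewood graph}
In this section we describe what the case $u=0$ says about positive specializations. Let $\Lambda$ be the real algebra of symmetric functions, $p_k$ the power sums and $P_\la$ the Hall--Littlewood functions with parameter $t$. By \cite[III.(3.2)]{Mac}
\begin{align}
\label{Pieri}
p_1P_\kappa=\sum_{\la:\ \kappa\nearrow\la}\left(1+t+\cdots+t^{e-1}\right)P_\la .
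\end{align}
Here $\la$ is obtained by adding a box to $\kappa$, and $e$ is the number of rows of $\la$ of the same length as the row containing this box. The coefficients are positive for all $t>-1$. Taking them as edge multiplicities of the Young graph gives Kerov's {\it Hall--Littlewood graph} \cite{Ker}.

Let $d(\kappa,\la)$ be the coefficient of $P_\la$ in $p_1^{|\la|-|\kappa|}P_\kappa$, and let $d(\la):=d(\emptyset,\la)$. A function $\varphi\geq0$ on partitions is {\it harmonic} if $\varphi(\emptyset)=1$ and $\varphi(\kappa)=\sum_{\kappa\nearrow\la}d(\kappa,\la)\varphi(\la)$. The {\it minimal boundary} is the set of extreme harmonic functions. The {\it Martin boundary} is the set of pointwise limits of $d(\cdot,\la)/d(\la)$ as $|\la|\to\infty$. The minimal boundary is known for $-1<t\leq1$. We settle the remaining range. For $t>1$ let
\begin{align*}
\Omega_t:=\Big\{\alpha=(\alpha_1,\alpha_2,\ldots):\ \alpha_r\geq t\alpha_{r+1}\geq0\ \text{ for all } r,\quad \sum_r\alpha_r=1\Big\}.
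\end{align*}
Given row frequencies $a$, let $h$ be the least concave function on $[0,1]$ such that $h(1)=1$ and $h(1-t^{-r})\geq a_1+\cdots+a_r$ for all $r\geq0$. Define the sequence $\pi(a)$ by
\begin{align*}
\pi(a)_r:=h\left(1-t^{-r}\right)-h\left(1-t^{-r+1}\right),\qquad r\geq1 .
\end{align*}

\begin{theorem}
\label{boundary}
Let $t>1$.
\begin{enumerate}
\item Along a Vershik--Kerov sequence $d(\kappa,\la)/d(\la)\to P_\kappa(\pi(a))$ for every $\kappa$.
\item The Martin boundary and the minimal boundary coincide. They consist of the functions $\kappa\mapsto P_\kappa(\alpha)$ with $\alpha\in\Omega_t$.
\item A homomorphism $\theta:\Lambda\to\mathbb R$ is non-negative on all $P_\la$ if and only if there is a sequence with $\alpha_r\geq t\alpha_{r+1}\geq0$ such that $\theta(p_k)=\sum_r\alpha_r^k$ for all $k\geq1$.
\end{enumerate}
\end{theorem}

Each $\alpha\in\Omega_t$ gives a probability measure $M_n(\la):=d(\la)P_\la(\alpha)$ on partitions of $n$. Unlike in Thoma's case, $\alpha_r$ need not be the frequency of the $r$-th row. Join $r$ to $r+1$ when $\alpha_r=t\alpha_{r+1}>0$, and call the resulting intervals of indices {\it strings}.

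\begin{theorem}
\label{LLN}
Under $M_n$ the ratio $\la_r/n$ converges in probability to the average of $\alpha$ over the string containing $r$. If this string is infinite, the limit is $0$.
\end{theorem}

\subsection{Lowest degrees of the $q,t$-Kostka polynomials}
In this section we state the exact result behind Theorem \ref{main}. Fix real $\xi,\zeta>0$. Give the monomial $u^iv^j$ and the box $(i,j)$ degree $\xi i+\zeta j$. The degree of a finite subset of $\N^2$ is the sum of the degrees of its boxes.

\begin{definition}
Let $|\mu|=|\la|$. A {\it $\mu$-stack under $\la$} is a sequence of partitions $B_1,\ldots,B_{\mu_1}$ with $|B_k|=\mu'_k$, such that
\begin{align}
\label{stack}
\sum_k|B_k\cap\kappa|\geq|\kappa|\qquad\text{for every partition }\kappa\subset\la .
\end{align}
\end{definition}

\begin{theorem}
\label{rule}
The least degree of a monomial of $\tK_{\mu\la}(u,v)$ equals the minimum of $\sum_k\deg B_k$ over all $\mu$-stacks under $\la$.
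\end{theorem}

For instance, let $\la=(3,1)$ and $\mu=(2,2)$. A stack consists of two dominoes, and they cannot both be vertical because of $\kappa=(3)$. This agrees with $\tK_{\mu\la}=u^2+uv$. As $\xi,\zeta$ vary, Theorem \ref{rule} determines the lower left boundary of the Newton polygon of $\tK_{\mu\la}$, and \eqref{symmetry} then gives the upper right boundary. The theorem does not determine the coefficients.

\subsection{Known cases and related approaches}
In this section we compare our results with earlier work.
\begin{enumerate}
\item For $|q|,|t|<1$ K.~Matveev \cite{Mat} proved Kerov's conjecture on Macdonald-positive specializations and found the minimal boundary. This covers the Hall--Littlewood graph for $|t|<1$. The analogue of Proposition \ref{VK} for Jack functions is proved in \cite{KOO}.
\item The Hall--Littlewood graph at $t=1$ was treated by J.F.C.~Kingman \cite{Kin}, and its degeneration at $t=-1$ by M.L.~Nazarov \cite{N}. A law of large numbers for $0\leq t<1$ is in \cite{BuP}.
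\item The polynomials $\tK_{\mu\la}(0,v)$ are Kostka--Foulkes polynomials in reversed order, and their lowest degree is classical \cite[III.6]{Mac}. A formula for the monomial expansion of $\tH_\la$ is given in \cite{HHL}, but passing from it to Schur functions involves cancellation.
\end{enumerate}
For $t>0$, positivity on the $P_\la$ implies positivity on Schur functions, so Thoma's theorem already restricts the homomorphisms in Theorem \ref{boundary}(3). For $0<q<1<t$ the Pieri coefficients in general change sign, and the branching graph methods of the papers above do not apply. We are not aware of earlier results on the limits of $X_\la$ for arbitrary shapes in the range \eqref{range}.

\subsection{Synopsis of the proof}
By \eqref{character}, $X_\la$ is the average of $\chi^\mu/f^\mu$ over a random partition $\mu$ with weights $\tK_{\mu\la}f^\mu$. Our goal is to show that this partition has deterministic frequencies. Section \ref{sec:modules} collects the background.

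The first part (section \ref{sec:proof1}) proves Theorem \ref{rule}. Following A.M.~Garsia and M.~Haiman \cite{GH}, we view their module as the associated graded space of the functions on a finite orbit. To find $S^\mu$ in low degree, we need a product of determinants of low degree that does not vanish on this orbit. This is a matroid partition problem. Its link with symmetry types of tensors goes back to C.~Gamas \cite{Ga} and J.A.~Dias da Silva \cite{DdS}, and our use of generic minors is a graded version of A.~Berget's argument \cite{Be}. The point specific to our setting is Lemma \ref{lemma:rank}, which reduces the matroid inequalities for all sets of boxes to the inequalities \eqref{stack} for partitions.

The second part (section \ref{sec:proof2}) proves Theorem \ref{main}. The level sets of a discretization of $m^*$ form a stack, which gives a lower bound for $Z_\la$. A count of monomials gives the matching upper bound and shows that all other shapes $\mu$ have exponentially smaller weight. Section \ref{sec:boundary} deduces Theorems \ref{boundary} and \ref{LLN}.

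\section{Garsia--Haiman modules}
\label{sec:modules}
This section lists the facts that we will use. Our notation for symmetric functions follows \cite{Mac}. Order $\N^2$ coordinatewise. Let $S_n$ act diagonally on $R=\mathbb C[x_1,y_1,\ldots,x_n,y_n]$. A monomial of $R$ is given by its {\it exponents} $\gamma_1,\ldots,\gamma_n\in\N^2$. For $|\la|=n$ put
\begin{align*}
\Delta_\la:=\det\left(x_p^{\,i}y_p^{\,j}\right)_{1\leq p\leq n,\ (i,j)\in\la}.
\end{align*}
The {\it Garsia--Haiman module} $D_\la$ is the span of $\Delta_\la$ and its partial derivatives of all orders. Let $D_\la^{i,j}$ be its component of degree $i$ in $x$ and $j$ in $y$.

\begin{proposition}[\cite{Ha}]
\label{Haiman}
We have $\dim D_\la=n!$, and the multiplicity of $S^\mu$ in $D_\la^{i,j}$ is the coefficient of $u^iv^j$ in $\tK_{\mu\la}(u,v)$.
\end{proposition}

We also have $\tK_{\mu\la}(1,1)=f^\mu$ and $\tK_{(n)\la}=1$. The exponents of a monomial of $\Delta_\la$ are the boxes of $\la$ in some order, and differentiation only lowers them. So every monomial of every element of $D_\la$ satisfies
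\begin{align}
\label{below}
\#\{p:\gamma_p\in\kappa\}\geq|\kappa|\ \text{ for partitions }\kappa\subset\la,\qquad \#\{p:\gamma_p\in Q(c,r)\}\leq|\la\cap Q(c,r)| .
\end{align}

The Kostka--Foulkes polynomials, defined by $s_\mu=\sum_\la K_{\mu\la}(t)P_\la$, are given by
\begin{align}
\label{KF}
K_{\mu\la}(t)=t^{\nn(\la)}\tK_{\mu\la}(0,1/t).
\end{align}
They vanish unless $\mu$ dominates $\la$, and $K_{\la\la}=1$, see \cite[III.6, VI.8]{Mac}. Finally, we need the matroid partition theorem.

\begin{proposition}[\cite{EF}]
\label{Edmonds}
Let $\operatorname{rk}_1,\ldots,\operatorname{rk}_s$ be the rank functions of matroids on a finite set $E$. Suppose that $|U|\leq\sum_k\operatorname{rk}_k(U)$ for all $U\subset E$. Then $E$ is a disjoint union of sets $E_1,\ldots,E_s$, where $E_k$ is independent in the $k$-th matroid.
\end{proposition}

\section{Proof. Part I: Lowest degrees}
\label{sec:proof1}

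\begin{proof}[Proof of Theorem \ref{rule}]
Grade $R$ by $\deg x_p=\xi$ and $\deg y_p=\zeta$. Split $\{1,\ldots,n\}$ into blocks $I_1,\ldots,I_{\mu_1}$ with $|I_k|=\mu'_k$.

Suppose that $u^iv^j$ occurs in $\tK_{\mu\la}$. The module $S^\mu$ contains a nonzero vector that is antisymmetric in each block, hence so does $D_\la^{i,j}$. Take one of its monomials. The exponents in the block $I_k$ are distinct, so they form a set $C_k\subset\N^2$ of size $\mu'_k$. Push the boxes of $C_k$ to the start of their rows, and then to the start of their columns. The result is a partition $B_k$, and no coordinate of any box has increased. So $\deg B_k\leq\deg C_k$, and $|B_k\cap\kappa|\geq|C_k\cap\kappa|$ for every partition $\kappa$. By \eqref{below} the $B_k$ form a stack, and its degree is at most $\xi i+\zeta j$.

For the opposite inequality regard boxes as points of $\mathbb C^2$. Let $\mathcal O\subset(\mathbb C^2)^n$ be the set of the $n!$ orderings of the boxes of $\la$. Let $\mathcal F_e$ be the $S_n$-module of functions on $\mathcal O$ given by polynomials of degree at most $e$. For a partition $B$ and a set $U\subset\la$, let $\operatorname{rk}_B(U)$ be the rank of the matrix of values of the monomials $x^iy^j$, $(i,j)\in B$, at the points of $U$. This is the rank function of a matroid on $\la$. We need two lemmas, whose proofs are postponed.

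\begin{lemma}
\label{lemma:orbit}
If $S^\mu$ occurs in $\mathcal F_e$, then $\tK_{\mu\la}$ has a monomial of degree at most $e$.
\end{lemma}

\begin{lemma}
\label{lemma:rank}
For every $U\subset\la$ there is a partition $\kappa\subset\la$ with $|\kappa|=|U|$, such that $\operatorname{rk}_B(U)\geq|B\cap\kappa|$ for all partitions $B$.
\end{lemma}

Let $(B_k)$ be a stack, and let $e=\sum_k\deg B_k$. Lemma \ref{lemma:rank} and \eqref{stack} give $\sum_k\operatorname{rk}_{B_k}(U)\geq|U|$ for all $U\subset\la$. By Proposition \ref{Edmonds} we can split $\la$ into sets $E_k$ with $\operatorname{rk}_{B_k}(E_k)=|E_k|$. Then $|E_k|\leq|B_k|$, and equality holds since both sides sum to $n$. Hence the square matrix of values of the monomials of $B_k$ on $E_k$ is nonsingular. Choose $z\in\mathcal O$ whose coordinates in the block $I_k$ are the points of $E_k$.

Let $B=\bigcup_kB_k$. Introduce indeterminates $\tau_{l,b}$ for $1\leq l\leq\mu'_1$ and $b\in B$, and give $\tau_{l,b}$ the degree of the box $b$. Put
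\begin{align*}
g_l(x,y):=\sum_{b=(i,j)\in B}\tau_{l,b}\,x^iy^j,\qquad G:=\prod_k\det\big(g_l(x_p,y_p)\big)_{1\leq l\leq\mu'_k,\ p\in I_k}.
\end{align*}
For numerical values of $\tau$, consider the $S_n$-map that sends a tabloid of shape $\mu$ to $\prod_pg_{l(p)}(x_p,y_p)$, where $l(p)$ is the row containing $p$. The polynomial $G$ is the image of a polytabloid with columns $I_k$, so it lies in the $S^\mu$-isotypic component of $R$. Therefore the coefficient in $G$ of each monomial in $\tau$ lies in this component. That coefficient is homogeneous, of the same degree as the monomial in $\tau$.

Now evaluate $G$ at $z$. By the Cauchy--Binet formula its $k$-th factor becomes
\begin{align*}
\sum_{C\subset B,\ |C|=\mu'_k}\det\left(\tau_{l,b}\right)_{1\leq l\leq\mu'_k,\ b\in C}\cdot\det\left(x^iy^j\right)_{(i,j)\in C,\ (x,y)\in E_k}.
\end{align*}
Different sets $C$ contribute different monomials in $\tau$, and the term $C=B_k$ is nonzero. So this factor is a nonzero polynomial in $\tau$ whose lowest degree is at most $\deg B_k$. Lowest degrees add under multiplication. Hence some coefficient of $G$ of degree at most $e$ does not vanish at $z$. Thus $S^\mu$ occurs in $\mathcal F_e$, and Lemma \ref{lemma:orbit} completes the proof.
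\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:orbit}]
We follow the argument of \cite{GH}, with arbitrary positive weights. Let $J$ be the span of the top degree forms of the polynomials vanishing on $\mathcal O$. Then $R/J$ is the associated graded space of the filtration $\mathcal F$. So $\dim R/J=n!$, and $\mathcal F_e\cong(R/J)_{\leq e}$ as $S_n$-modules.

Let $A:=\{g\in R: g(\partial)\Delta_\la=0\}$. It is the orthogonal complement of $D_\la$ for the pairing $(g(\partial)g')(0)$. Hence each bigraded component of $R/A$ is dual, and so isomorphic, to the same component of $D_\la$. By Proposition \ref{Haiman} it suffices to show that $J=A$. Both have codimension $n!$, so it is enough to prove that $J\subset A$.

Let $z\in\mathcal O$ be the ordering used to define $\Delta_\la$, and put $\Phi(g):=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)g(\sigma z)$. For exponents $\gamma$ let $[\gamma]\in R$ be obtained from the corresponding monomial by replacing each power with a falling factorial. Then $\Phi([\gamma])$ is a determinant with entries $(x)_i(y)_j$, where $(i,j)$ runs over $\gamma_1,\ldots,\gamma_n$ and $(x,y)$ runs over $\la$. Such an entry vanishes unless $(i,j)\leq(x,y)$. So the determinant is zero unless $\gamma$ is an ordering of the boxes of $\la$. In that case it is triangular up to a permutation of rows, and equals the sign of this permutation times $\prod_{(i,j)\in\la}i!\,j!$. Expanding in the basis $[\gamma]$, we obtain
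\begin{align}
\label{alternating}
\Phi(g)=\left(g(\partial)\Delta_\la\right)(0)\qquad\text{whenever }\deg g\leq\deg\Delta_\la .
\end{align}
Let $g$ vanish on $\mathcal O$ and have top form $g_0$. Apply \eqref{alternating} to $g'g$ for each monomial $g'$ of degree $\deg\Delta_\la-\deg g$. This shows that all coefficients of the homogeneous polynomial $g_0(\partial)\Delta_\la$ vanish. So $g_0\in A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:rank}]
List the rows $y=j_1,\ y=j_2,\ldots$ that meet $U$, so that the numbers $\kappa_1,\kappa_2,\ldots$ of points of $U$ in them weakly decrease. Since $\la$ has at least $r$ rows of length at least $\kappa_r$, we have $\kappa\subset\la$.

As $B$ is a partition, the span of its monomials contains the polynomials
\begin{align*}
x^i(y-j_1)\cdots(y-j_{r-1}),\qquad (i,r-1)\in B\cap\kappa .
\end{align*}
Those with a given $r$ vanish on the rows $j_1,\ldots,j_{r-1}$. They are linearly independent on the $\kappa_r$ points of $U$ in the row $j_r$, because $i<\kappa_r$. By triangularity all $|B\cap\kappa|$ of them are linearly independent on $U$.
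\end{proof}

\section{Proof. Part II: Concentration}
\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=\sum_{i,j}w_{ij}$. Then $F(m)=\log W-\KL(m\,\|\,w/W)$, where $\KL$ is the relative entropy. So $F$ is upper semicontinuous in $\ell^1$, has compact superlevel sets, and is strictly concave where it is finite. The admissible measures form a closed convex set. It contains the point mass at $(0,0)$, for which $F=0$. Hence $m^*$ exists and is unique, and $F^*:=F(m^*)\geq0$.

The function $m^*$ is non-increasing on $\N^2$. Indeed, suppose that $b<b'$ and $m^*_b<m^*_{b'}$. Exchanging these two values preserves admissibility, since a quadrant containing $b$ also contains $b'$. It increases $F$, since $w_b>w_{b'}>0$. This is impossible.

Write $m^\downarrow$ for the sequence of values of $m$ in decreasing order. The theorem follows from two estimates, which we prove below.

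\begin{lemma}
\label{lemma:lower}
$\liminf\frac1n\log Z_\la\geq F^*$.
\end{lemma}

\begin{lemma}
\label{lemma:upper}
$\limsup\frac1n\log Z_\la\leq F^*$. Moreover, for every $\delta>0$ there is $\eta>0$ such that for large $n$
\begin{align*}
\sum_{\mu:\ \|\mu/n-m^{*\downarrow}\|_1>\delta}\tK_{\mu\la}(u,v)f^\mu\leq e^{n(F^*-\eta)} .
\end{align*}
\end{lemma}

These give the limit of $\frac1n\log Z_\la$. They also show that, under the probabilities $\tK_{\mu\la}f^\mu/Z_\la$, the sequence $\mu/n$ converges to $m^{*\downarrow}$ in $\ell^1$ in probability. The limit has sum $1$, so the column frequencies of $\mu$ tend to $0$. Since $|\chi^\mu/f^\mu|\leq1$, Proposition \ref{VK} and \eqref{character} give the limit of $X_\la(\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:lower}]
Fix $0<\epsilon<1$ and an integer $D\geq1$. Define a probability measure $m$ on the square $\{0,\ldots,D-1\}^2$ by setting $m_b=(1-\epsilon)m^*_b$ for $b\neq(0,0)$ and placing the remaining mass at $(0,0)$. Let $N_b=\lfloor nm_b\rfloor$ for $b\neq(0,0)$, and choose $N_{00}$ so that $\sum_bN_b=n$. Then $N$ is non-increasing and $N_{00}\geq\epsilon n$. So the level sets $B_k:=\{b:N_b\geq k\}$ are partitions, and $|B_k|=\mu'_k$ for $\mu:=N^\downarrow$.

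We claim that for large $n$ they form a stack under $\la$. Condition \eqref{stack} says that $N(\kappa)\geq|\kappa|$, where $N(\kappa)=\sum_{b\in\kappa}N_b$. Let $\kappa\subset\la$ be nonempty, with exactly $r$ rows and $c$ columns of length at least $D$. Boxes of the square outside $\kappa$ lie in $Q(c,r)$, and boxes of $\kappa\cap Q(c,r)$ lie in the square. Therefore
\begin{align*}
N(\kappa)\geq n-N(Q(c,r)),\qquad |\kappa|\leq\la_1+\cdots+\la_r+\la'_1+\cdots+\la'_c+D^2 .
\end{align*}
There are three cases.
\begin{enumerate}
\item If $c=r=0$, then $|\kappa|\leq D^2\leq N_{00}\leq N(\kappa)$ for large $n$.
\item If $N(Q(c,r))=0$, then $N(\kappa)=n\geq|\kappa|$.
\item Otherwise $c,r<D$ and $0<N(Q(c,r))\leq(1-\epsilon)\Gamma(c,r)n$, while $|\kappa|\leq(1-\Gamma(c,r))n+o(n)$. So $N(\kappa)-|\kappa|\geq\epsilon\Gamma(c,r)n-o(n)$ with $\Gamma(c,r)>0$.
\end{enumerate}
Only finitely many pairs $(c,r)$ occur in the last case, so the claim follows.

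We deduce that
\begin{align}
\label{oneterm}
\tK_{\mu\la}(u,v)\geq\prod_bw_b^{N_b}.
\end{align}
For $u>0$ this is Theorem \ref{rule} with $\xi=-\log u$ and $\zeta=-\log v$, because the coefficients of $\tK_{\mu\la}$ are non-negative integers. For $u=0$ the function $N$ is supported on the column $i=0$, so the degree of the stack does not depend on $\xi$. Take $\xi$ larger than this degree. Then the monomial supplied by Theorem \ref{rule} does not involve $u$, and \eqref{oneterm} holds again.

The partition $\mu$ has at most $D^2$ rows, so $f^\mu\geq n^{-O(1)}\,n!/\prod_r\mu_r!$ by the hook formula. Together with \eqref{oneterm} and Stirling's formula this gives $\liminf\frac1n\log Z_\la\geq F(m)$. The series for $F(m^*)$ converges absolutely, so $F(m)\to F^*$ as $D\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:upper}]
Fix a linear order on $\N^2$ and consider semistandard tableaux $T$ of size $n$ with entries in $\N^2$. Let $\mu(T)$ be the shape of $T$ and $nm_T$ its content. Let $w^T$ be the product of $w_{ij}$, and $s(T)$ the sum of $i+j$, over the entries $(i,j)$ of $T$. Call $T$ {\it allowed} if $nm_T(Q(c,r))\leq|\la\cap Q(c,r)|$ for all $c,r$.

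Monomials with a given multiset of exponents span a permutation module. So Young's rule, Proposition \ref{Haiman} and \eqref{below} give
\begin{align}
\label{Young}
\tK_{\mu\la}(u,v)\leq\sum_{T\text{ allowed},\ \mu(T)=\mu}w^T .
\end{align}

\smallskip
\textbf{Step 1 (few tableaux matter).} Let $\omega=\max(u,v)$. Since $w^T\leq\omega^{s(T)}$ and $\sum_\mu f^\mu s_\mu=p_1^n$, for a large enough constant $L$ we have
\begin{align}
\label{tail}
\sum_{s(T)>Ln}f^{\mu(T)}w^T\leq\omega^{Ln/2}\Big(\sum_b\sqrt{w_b}\Big)^n\leq2^{-n}.
\end{align}
Let $\epsilon>0$ and $z_{ij}=e^{-\epsilon(1+i+j)}$. By Littlewood's identity \cite[I.5, Ex.~4]{Mac}, the number of tableaux with $s(T)\leq Ln$ is at most
\begin{align*}
e^{\epsilon(1+L)n}\sum_\mu s_\mu(z)=e^{\epsilon(1+L)n}\prod_b\frac1{1-z_b}\prod_{\{b,b'\},\ b\neq b'}\frac1{1-z_bz_{b'}} .
\end{align*}
The products converge and $\epsilon$ is arbitrary, so this number is $e^{o(n)}$.

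\smallskip
\textbf{Step 2 (a single tableau).} Put $x=\mu(T)/n$ and $y=m_T^\downarrow$, and let $H$ denote entropy. The shape of a tableau dominates its sorted content, so summation by parts gives $\sum_r(x_r-y_r)\log y_r\geq0$, the sum being over the support of $y$. By Pinsker's inequality
\begin{align*}
H(y)-H(x)=\KL(x\,\|\,y)+\sum_r(x_r-y_r)\log y_r\geq\tfrac12\|x-y\|_1^2 .
\end{align*}
Since $f^\mu\leq n!/\prod_r\mu_r!\leq e^{nH(\mu/n)}$, we get
\begin{align}
\label{single}
f^{\mu(T)}w^T\leq e^{n\Psi(T)},\qquad\text{where}\quad\Psi(T):=F(m_T)-\tfrac12\big\|\mu(T)/n-m_T^\downarrow\big\|_1^2 .
\end{align}

\smallskip
\textbf{Step 3 (compactness).} Take any sequence of allowed tableaux with $n\to\infty$ and $s(T)\leq Ln$. The measures $m_T$ have bounded first moments, so a subsequence converges in $\ell^1$ to a probability measure $m$. It is admissible, because $|\la\cap Q(c,r)|/n\to\Gamma(c,r)$. Along this subsequence $\limsup\Psi(T)\leq F(m)\leq F^*$. If $\Psi(T)\to F^*$, then $m=m^*$ and the second term of $\Psi(T)$ tends to $0$. Sorting does not increase $\ell^1$ distances, so in this case $\mu(T)/n\to m^{*\downarrow}$.

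Consequently $\Psi(T)\leq F^*+o(1)$ uniformly over allowed tableaux with $s(T)\leq Ln$. For large $n$, those with $\|\mu(T)/n-m^{*\downarrow}\|_1>\delta$ have $\Psi(T)$ at most a constant smaller than $F^*$. Both claims now follow from \eqref{Young}, \eqref{tail}, \eqref{single}, the count in Step 1 and the inequality $F^*\geq0$.
\end{proof}

\section{Boundary of the Young graph with Hall--Littlewood multiplicities}
\label{sec:boundary}
In this section $t>1$, $u=0$ and $v=1/t$. We first solve the variational problem.

\begin{lemma}
\label{lemma:majorant}
Let $\alpha=\pi(a)$. Then $\alpha\in\Omega_t$, and
\begin{align}
\label{contact}
\alpha_1+\cdots+\alpha_r=a_1+\cdots+a_r\qquad\text{whenever }\alpha_r>t\alpha_{r+1}.
\end{align}
If $a\in\Omega_t$, then $\alpha=a$. The maximizer in Theorem \ref{main} is given by $m^*_{0,r-1}=\alpha_r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:majorant}]
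We have $h(0)=0$ and $x\leq h(x)\leq1$. So $h$ is non-decreasing and $\sum_r\alpha_r=1$. By minimality $h$ is linear between consecutive points $1-v^r$, and its slope changes only where its defining inequality is an equality. The slope on the $r$-th interval is $t^{r-1}\alpha_r/(1-v)$. This proves that $\alpha\in\Omega_t$, and also \eqref{contact}. For $a\in\Omega_t$ the linear interpolation of the partial sums of $a$ is already concave, so $\alpha=a$.

A measure with $F(m)>-\infty$ lives on the column $i=0$. Write $m_r$ for its mass at $(0,r-1)$. It is admissible if and only if $m_1+\cdots+m_r\geq a_1+\cdots+a_r$ for all $r$. In particular, $\alpha$ is admissible. By \eqref{contact}, an admissible $m$ vanishes wherever $\alpha$ does. On the support of $\alpha$ the numbers $\ell_r:=\log(v^{r-1}/\alpha_r)$ are non-decreasing, and
\begin{align*}
F(m)\leq\sum_rm_r\ell_r=\ell_1+\sum_{r:\ \alpha_{r+1}>0}(\ell_{r+1}-\ell_r)(1-m_1-\cdots-m_r),
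\end{align*}
with equality for $m=\alpha$. If $\ell_{r+1}>\ell_r$, then $m_1+\cdots+m_r\geq\alpha_1+\cdots+\alpha_r$ by \eqref{contact}. Hence $F(m)\leq F(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
By \eqref{KF}, the coefficient of $P_\la$ in $g\in\Lambda$ is $t^{\nn(\la)}\langle\tH_\la(0,v),g\rangle$, where Schur functions are orthonormal. For $|\kappa|=k\leq n$ this gives
\begin{align*}
\frac{d(\kappa,\la)}{d(\la)}=\frac1{Z_\la}\left\langle\tH_\la(0,v),\,p_1^{n-k}P_\kappa\right\rangle .
\end{align*}
If $P_\kappa$ is replaced by a product of power sums, the right hand side becomes a value of $X_\la$. So the ratio is bounded uniformly in $\la$, and (1) follows from Theorem \ref{main} and Lemma \ref{lemma:majorant}. Every sequence with $|\la|\to\infty$ has a Vershik--Kerov subsequence, and every $\alpha\in\Omega_t$ occurs as a sequence of row frequencies. Hence the Martin boundary is as stated. In particular, $P_\kappa(\alpha)\geq0$ on $\Omega_t$, and these functions are harmonic by \eqref{Pieri}.

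Let $\varphi$ be harmonic, and let $\la$ be a random partition of $n$ with probabilities $d(\la)\varphi(\la)$. Then $\varphi(\kappa)=\mathbb E[d(\kappa,\la)/d(\la)]$ for $n\geq|\kappa|$. Along a subsequence the numbers $\la_r/n$, $\la'_c/n$ converge jointly in law to random frequencies $(a,b)$. By Skorokhod's theorem we may assume that they converge almost surely. Then (1) and bounded convergence give
\begin{align}
\label{integral}
\varphi(\kappa)=\int_{\Omega_t}P_\kappa(\alpha)\,\nu(d\alpha),\qquad\text{where $\nu$ is the law of }\pi(a).
\end{align}
The set $\Omega_t$ is compact in $\ell^1$, and symmetric functions are continuous on it and separate its points. By the Stone--Weierstrass theorem, $\nu$ is the only measure satisfying \eqref{integral}. So the extreme harmonic functions correspond to the point masses. This proves (2).

The ``if'' part of (3) follows by scaling. Conversely, let $\theta$ be non-negative on all $P_\la$. If $\theta(p_1)=0$, then $p_1^n=\sum_{|\la|=n}d(\la)P_\la$ shows that $\theta$ vanishes in positive degrees, and we take $\alpha=0$. Otherwise rescale so that $\theta(p_1)=1$. Then $\kappa\mapsto\theta(P_\kappa)$ is harmonic, so $\theta(g)=\int g\,d\nu$ for all $g\in\Lambda$. We conclude by the usual variance argument \cite{BO}, \cite{Mat}. The identity $\theta(p_k^2)=\theta(p_k)^2$ says that each $p_k$ is $\nu$-almost surely constant, so $\nu$ is a point mass.
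\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
By the uniqueness in \eqref{integral}, every subsequential limit in law of the row frequencies under $M_n$ satisfies $\pi(a)=\alpha$ almost surely. By \eqref{contact}, $a$ and $\alpha$ then have the same sum over each finite string. So it is enough to show that $a$ is constant on each string. There are $e^{O(\sqrt n)}$ partitions of $n$, so this follows from the next lemma.
\end{proof}

\begin{lemma}
\label{lemma:gap}
There is a constant $C=C(t)$ with the following property. If $\alpha_r=t\alpha_{r+1}>0$ and $g:=\la_r-\la_{r+1}\geq C$, then $M_n(\la)\leq e^{C\sqrt n}t^{-g}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:gap}]
All implied constants depend only on $t$. Let $|\kappa|\leq n$. Boxes of $\kappa$ with the same hook length are pairwise incomparable, so there are at most $\sqrt{2n}$ of them. Hence, by \cite[I.3, Ex.~2]{Mac},
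\begin{align}
\label{hooks}
s_\kappa(1,v,v^2,\ldots)=v^{\nn(\kappa)}\prod_{b\in\kappa}\big(1-v^{\operatorname{hook}(b)}\big)^{-1}\leq v^{\nn(\kappa)}e^{O(\sqrt n)} .
\end{align}
Write $x^\kappa=\prod_ix_i^{\kappa_i}$, and let $x$ be any subsequence of $\alpha$. Then $x_j\leq v^{j-i}x_i$ for $j\geq i$, and entries in the $i$-th row of a tableau are at least $i$. So Theorem \ref{boundary}(3), the positivity of $K_{\mu\la}(t)$ and \eqref{hooks} give
\begin{align}
\label{leading}
0\leq P_\kappa(x)\leq s_\kappa(x)\leq x^\kappa e^{O(\sqrt n)} .
\end{align}

We first bound $d(\la)=\sum_\mu K_{\mu\la}(t)f^\mu$. By \eqref{KF}, \eqref{Young} and \eqref{hooks}, we have $K_{\mu\la}(t)\leq t^{\nn(\la)-\nn(\mu)}e^{O(\sqrt n)}$. The sequence $t^{i-1}\alpha_i$ is non-increasing, so $t^{\nn(\la)}\alpha^\la\leq t^{\nn(\mu)}\alpha^\mu$ when $\mu$ dominates $\la$. Since $\sum_\mu f^\mu\alpha^\mu\leq\sum_\mu f^\mu s_\mu(\alpha)=1$, we obtain
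\begin{align}
\label{dimension}
d(\la)\,\alpha^\la\leq e^{O(\sqrt n)} .
\end{align}

Next let $x=(\alpha_1,\ldots,\alpha_N)$, where $N>r$ and $\alpha_N>0$. We may assume that $\la$ has at most $N$ rows, since otherwise $P_\la(x)=0$. Let $\la^+$ consist of the first $r$ rows of $\la$, and $\la^-$ of the others. As $\la_r>\la_{r+1}$, the symmetrization formula \cite[III.(2.2)]{Mac} gives
\begin{align*}
P_\la(x)=\sum_{S\subset\{1,\ldots,N\},\ |S|=r}P_{\la^+}(x_S)\,P_{\la^-}(x_{S^c})\prod_{i\in S,\ j\notin S}\frac{x_i-tx_j}{x_i-x_j}.
\end{align*}
Let $k$ be the number of pairs $j<i$ with $i\in S$ and $j\notin S$. The term with $k=0$ vanishes, because $x_r=tx_{r+1}$. At most $2^k$ sets $S$ have a given $k$, as they correspond to distinct partitions of $k$. Factors of the product with $j>i$ lie in $[0,1]$, and those with $j<i$ lie in $[0,t+1]$.

The set $S$ is obtained from $\{1,\ldots,r\}$ by $k$ moves of an element from $i$ to $i+1$. Each move multiplies $x_S^{\la^+}x_{S^c}^{\la^-}$ by at most $v^g$. So by \eqref{leading}
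\begin{align*}
P_\la(x)\leq\alpha^\la e^{O(\sqrt n)}\sum_{k\geq1}\big(2(t+1)v^g\big)^k\leq\alpha^\la e^{O(\sqrt n)}v^g
\end{align*}
once $2(t+1)v^g\leq1/2$. This bound does not depend on $N$, so it also holds for $P_\la(\alpha)$. Combining it with \eqref{dimension} proves the lemma.
\end{proof}

\end{document}
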